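\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Thm}{Theorem*}
\newtheorem*{Def}{Definition*}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathsf M_\omega}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rem}{Rem}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Sums of eigenvalues and the remainder in Connes' trace theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The trace theorem of Kalton, Lord, Potapov and Sukochev rests on a formula
equating sums of eigenvalues of an operator of order $-d$ with integrals of its
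symbol, up to a bounded remainder. We estimate that remainder sharply. Under the
original hypotheses its logarithmic mean lies in an explicit disc, whose radius
contains the optimal constant $\pi/2$. The Volterra operator is extremal. For
pseudo-differential operators the trace theorem is the solvability condition for
a differential equation on the circle, and we prove that the solution selected
by the remainder is non-negative. For a classical principal symbol we describe
all limits of the smoothed remainder, without averaging, and find when the
remainder must tend to zero. Neither ellipticity nor normality is assumed.

\medskip\noindent{\it Keywords:} Connes' trace theorem, noncommutative residue,
Lidskii theorem, non-self-adjoint operator, subharmonic function.

\medskip\noindent{\it MSC:} 47B10, 58B34, 58J42, 47G30, 31A05.
\end{abstract}

\section{Introduction}

A.~Connes' trace theorem, \cite[Theorem 1]{C}, is the identity
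$$
\Tr_\omega(P)=\frac1{d(2\pi)^d}\Res_W(P)
$$
between a Dixmier trace and the noncommutative residue of a classical
pseudo-differential operator of order $-d$ in dimension $d$. Kalton, Lord,
Potapov and Sukochev, \cite{KLPS}, extended it to symbols that are neither
homogeneous nor smooth. We recall their setting.

Put $dm=(2\pi)^{-d}dx\,d\xi$. A Hilbert--Schmidt operator on $L_2(\R^d)$ has the
form $Tu(x)=(2\pi)^{-d}\int e^{i\langle x,\xi\rangle}p(x,\xi)\hat u(\xi)\,d\xi$,
with symbol $p=p_T\in L_2(m)$. It is \emph{based} in a compact set $K$ if $p$
vanishes for $x\notin K$, and it is \emph{Laplacian modulated} if
$$
E_p(t):=\int_{|\xi|^d>t}|p|^2\,dm=O(t^{-1}).
$$
For a compactly based Laplacian modulated operator, \cite[Theorem 6.23, Remark
6.24]{KLPS} states that
\begin{equation}\label{klps}
\sum_{j=1}^n\lambda_j(T)=\int_{|\xi|^d\le n}p\,dm+O(1).
\end{equation}
The residue $\Res(T)\in\ell_\infty/c_0$ is the class of the integrals on the
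right multiplied by $d(2\pi)^d/\log(1+n)$. The trace theorem \cite[Theorem
6.32]{KLPS} is deduced from \eqref{klps}. For $T\in\mathcal L_{1,\infty}$ it gives
\begin{equation}\label{klps2}
\Tr_\omega(T)=\gamma_\omega(T):=\frac1{d(2\pi)^d}\,\omega(\Res(T)),
\end{equation}
and it decides when all Dixmier traces, or all normalised traces, agree on $T$.

Trace theorems have since been proved for all positive traces, \cite{SSUZ}, for
other ideals, \cite{GS}, \cite{GU}, for singular measures, \cite{Roz}, for Carnot
manifolds, \cite{Mc}, and for operator-valued symbols, \cite{MXZ}. They have also
been related, \cite{Pon}, to the Weyl laws of Birman and Solomyak, \cite{BS},
which concern singular values and eigenvalues of self-adjoint operators. To our
knowledge none of this work goes below the error in \eqref{klps} for non-normal
operators.

That error is not an artefact of the proof. The Volterra operator on $[0,1]$ has
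no eigenvalues, while its symbol integrates to $1/2$. We show that, on average,
this is the worst case. It is convenient to truncate eigenvalues by size.

\begin{Def}[Remainders]
Let $T$ be compactly based and Laplacian modulated, and put
$\Sigma_T(t)=\sum_{|\lambda_j(T)|>1/t}\lambda_j(T)$. The \emph{remainders} of $T$ are
$$
\Rem_T(t)=\Sigma_T(t)-\int_{|\xi|^d\le t}p\,dm,\qquad
\Rem^*_T(t)=\Sigma_T(t)-\int_{|p|>1/t}p\,dm .
$$
\end{Def}

Since $\lambda_j(T)=O(1/j)$, formula \eqref{klps} is equivalent to the
boundedness of either remainder. Throughout, $\omega$ is a state on $\ell_\infty$
vanishing on $c_0$, and the logarithmic mean of a bounded function is
$$
\M(f)=\omega\Big(\Big\{\frac1{\log(1+N)}\int_1^Nf(t)\,\frac{dt}t\Big\}_{N=1}^\infty\Big).
$$
Our first result has the same hypotheses as \eqref{klps}.

\begin{Thm}[Trace theorem with sharp remainder]\label{I}
Let $T$ be Laplacian modulated and based in a compact set $K$ of positive
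measure. Put $A=m(K\times\{|\xi|\le1\})$ and $B=\M(tE_p(t))$. Then
\begin{equation}\label{eq:I}
\Big|\M(\Rem_T)-\gamma_\omega(T)\Big(1+\frac12\log\frac BA\Big)\Big|
\le\frac\pi2\sqrt{AB}.
\end{equation}
If $B=0$ then $\gamma_\omega(T)=0$, and the second term is read as zero. Equality
holds for a Volterra operator on $\R$, so $\pi/2$ cannot be lowered.
\end{Thm}

This is Theorem~\ref{thm:mod} and Example~\ref{ex:volterra} in the text.

For pseudo-differential operators the arguments of the eigenvalues enter as
well. Define positive measures on the circle by
\begin{equation}\label{sigma}
\begin{aligned}
\int u\,d\sigma&=\omega\Big(\Big\{\frac1{\log(1+N)}
\sum_{|\lambda_j|>1/N}|\lambda_j|\,u(\arg\lambda_j)\Big\}\Big),\\
\int u\,d\sigma_0&=\omega\Big(\Big\{\frac1{\log(1+N)}
\int_{|p|>1/N}|p|\,u(\arg p)\,dm\Big\}\Big).
\end{aligned}
\end{equation}
Formula \eqref{klps2} says that $\int e^{i\theta}d(\sigma_0-\sigma)=0$.
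Equivalently, $h''+h=2\pi(\sigma_0-\sigma)$ has a periodic solution. The solution
is unique once its first Fourier coefficient is fixed.

\begin{Thm}[Second term of the trace theorem]\label{II}
Let $T$ be a compactly based pseudo-differential operator of order $-d$. There is
a Lipschitz function $h\ge0$ on the circle such that
\begin{equation}\label{eq:II}
h''+h=2\pi(\sigma_0-\sigma),\qquad
\M(\Rem^*_T)=-\frac1\pi\int_{-\pi}^{\pi}h(\theta)e^{i\theta}\,d\theta .
\end{equation}
Consequently, with $\|\cdot\|$ denoting total mass,
\begin{equation}\label{eq:IIb}
|\M(\Rem^*_T)|\le\min\Big\{\frac\pi2\|\sigma_0\|-\|\sigma\|,\ 2\|\sigma_0\|-2\|\sigma\|\Big\}.
\end{equation}
The constant $\pi/2$ is optimal in every dimension, even for classical operators.
\end{Thm}

This is Theorem~\ref{thm:psdo}, with Examples~\ref{ex:volterra} and~\ref{ex:rot}.
The reason behind it is that \eqref{klps} belongs to a family of inequalities
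whose error is $o(1)$. Let $\mathcal F$ be the space of smooth real functions
$\phi$ on $\C$ such that $\Delta\phi$ has compact support in
$\C^*=\C\setminus\{0\}$ and $|\phi(\lambda)|\le C\min\{|\lambda|,|\lambda|^2\}$. Put
$$
\rho_T(\phi,t)=\frac1t\Big(\sum_j\phi(t\lambda_j(T))-\int\phi(tp)\,dm\Big).
$$
If $\phi$ vanishes near zero and equals $\re\lambda$ near infinity, this is a
smoothed form of $\re\Rem_T^*(t)$.

\begin{Thm}\label{III}
If $T$ is a compactly based pseudo-differential operator of order $-d$ and
$\phi\in\mathcal F$ is subharmonic, then $\limsup_{t\to\infty}\rho_T(\phi,t)\le0$.
\end{Thm}

This is Theorem~\ref{thm:sub}. It implies \eqref{klps}, see
Corollary~\ref{cor:bounded}. Theorems*~\ref{II} and~\ref{III} are proved for a
larger class, which contains $M_f(1-\Delta)^{-d/2}$ for compactly supported
$f\in L_2$.

For classical symbols the inequalities have a converse. Let $P$ be a compactly
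based classical operator of order $-d$ with principal symbol $p_{-d}$. We say
that a compactly based operator $T$ \emph{has principal symbol} $p_{-d}$ if
$E_{p_T-p_P}(t)=o(t^{-1})$. Let $\nu_0$ be the image of $m$ under $p_{-d}$,
restricted to $\C^*$, and put
$$
W=\frac1{d(2\pi)^d}\int_{\R^d}\int_{\mathbb S^{d-1}}|p_{-d}(x,s)|\,ds\,dx .
$$
Let $\mathcal V$ be the set of locally integrable functions $V$ on $\C^*$ with
$$
V\ge0,\qquad \Delta V\le2\pi\nu_0,\qquad
\frac1{2\pi}\int_{-\pi}^\pi V(re^{i\theta})\,d\theta\le\frac Wr\quad\text{for a.e. }r>0.
$$

\begin{Thm}[All limits of the remainder]\label{IV}
As $T$ runs over the operators with principal symbol $p_{-d}$, the subsequential
limits of $\rho_T(\cdot,t)$ as $t\to\infty$ are exactly the functionals
$\phi\mapsto-\frac1{2\pi}\int V\Delta\phi$ on $\mathcal F$, $V\in\mathcal V$.
The remainder $\Rem_T^*(t)$ tends to zero for all these $T$ if and only if the
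non-zero values of $p_{-d}$ have constant argument. For an individual $T$ it
tends to zero whenever $j|\lambda_j(T)|\to W$.
\end{Thm}

This collects Theorems~\ref{thm:limits} and~\ref{thm:conv} and
Corollaries~\ref{cor:zero} and~\ref{cor:nonzero}.

There are two limitations. The operators constructed for the converse are
Laplacian modulated, and we do not claim that they are pseudo-differential. Also,
we have no closed form for the best constant in the unaveraged bound
$\limsup|\Rem^*_T|\le CW$. We prove that it is strictly larger than $\pi/2$,
Example~\ref{ex:pointwise}, and at most $e+5/2$, Corollary~\ref{cor:point}.

Several ideas are borrowed. Kalton used subharmonic functions of eigenvalues to
study commutator subspaces, \cite{K}. Our determinant estimate is Hadamard's
inequality combined with Berezin's convexity argument, \cite{Be}, and
semiclassical upper bounds of this kind appear in \cite{MS}. The expression
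$h''+h$ and the use of limit sets come from the growth theory of entire
functions, \cite{L}, \cite{Az}, which was applied to Volterra operators by Krein,
see \cite{GK}. The converse uses the analytic discs of Poletsky, \cite{Pol}, and
of Bu and Schachermayer, \cite{BuS}. For eigenvalue counting bounds for elliptic
operators far from self-adjoint ones, see \cite{AM}.

\section{Preliminaries}

Eigenvalues are repeated according to algebraic multiplicity and ordered by
decreasing modulus. Schatten norms are written $\|\cdot\|_1$ and $\|\cdot\|_2$.
Pseudo-differential operators have symbols in the uniform class $S^{-d}_{1,0}$. Put
$$
\ell(w)=\log|1-w|+\re w\le\tfrac12|w|^2 .
$$
The determinant $\det_2(1-T)=\prod_j(1-\lambda_j)e^{\lambda_j}$ is continuous in
the Hilbert--Schmidt norm, and equals $\det(1-T)e^{\Tr T}$ for trace class $T$,
\cite[Chapter 9]{S}.

Put $v=\max\{1,|\xi|^d\}$. Let $\mathcal S$ be the space of $f\in L_2(m)$ with
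compact support in $x$ for which the seminorm
$[f]=\limsup_{t\to\infty}(tE_f(t))^{1/2}$ is finite.

\begin{lemma}\label{lem:basic}
Let $f\in\mathcal S$ vanish for $x\notin K$. Then:
\begin{enumerate}[(i)]
\item $\limsup_{t\to\infty}t^{-1/2}\int_{v\le t}|f|^{1/2}dm\le C_K[f]^{1/2}$;
\item $\sup_{s>0}s\,m\{|f|>s\}<\infty$;
\item the integral of $|f|$ over the symmetric difference of $\{v\le t\}$ and
$\{|f|>1/t\}$ is bounded for $t\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $K\times\{v\le t\}$ has measure $At$. H\"older's inequality gives
$\int_{s<v\le2s}|f|^{1/2}dm\le(As)^{3/4}E_f(s)^{1/4}$, and summing over dyadic $s$
gives (i). For $t\ge1$ we have $m\{|f|>1/t\}\le At+t^2E_f(t)$, which with
$f\in L_2$ gives (ii). The integral in (iii) is at most $A+tE_f(t)$.
\end{proof}

Call a real measure $\kappa$ with compact support in $\C^*$ \emph{admissible} if
$\sup_w\int|\zeta-w|^{-1/2}d|\kappa|(\zeta)<\infty$. Its potential is
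$$
\phi(\lambda)=\int\ell(\lambda/\zeta)\,d\kappa(\zeta),\qquad
\Delta\phi=2\pi\kappa,\qquad a_\phi:=\int\zeta^{-1}d\kappa(\zeta).
$$
From $\log(1+s)\le s^{1/2}$ we see that $\phi(\lambda)-\re(a_\phi\lambda)$ is
H\"older continuous of order $1/2$ on $\C$. Also
$|\phi(\lambda)|\le C\min\{|\lambda|,|\lambda|^2\}$. By Liouville's theorem,
$\mathcal F$ consists exactly of the potentials of measures with density in
$C_c^\infty(\C^*)$. For such $\phi$ we have $|\nabla\phi|\le C\min\{1,|\lambda|\}$.
If $\kappa\ge0$ is rotation invariant, then $a_\phi=0$ and
$\phi(\lambda)=\int\log_+|\lambda/\zeta|\,d\kappa\ge0$. We call these potentials
\emph{radial}.

\begin{lemma}\label{lem:stable}
If $f,f'\in\mathcal S$, $[f-f']=0$ and $\phi\in\mathcal F$, then
$$
\frac1t\int\big(\phi(tf)-\phi(tf')\big)\,dm=\re\Big(a_\phi\int_{v\le t}(f-f')\,dm\Big)+o(1).
$$
\end{lemma}

\begin{proof}
On $\{v\le t\}$ use H\"older continuity and Lemma~\ref{lem:basic}(i). On $\{v>t\}$
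use $|\phi(w)-\phi(w')|\le C(|w|+|w'|)|w-w'|$ and the Cauchy--Schwarz inequality.
\end{proof}

A \emph{cut-off} is a function $\psi(\lambda)=\lambda\chi(|\lambda|)$, where $\chi$
is smooth and increasing, $\chi=0$ near zero and $\chi=1$ near infinity. Its real
and imaginary parts lie in $\mathcal F$, and
\begin{equation}\label{cut}
\rho_T(\psi,t)=\int_0^\infty\chi'(s)\Rem_T^*(t/s)\,ds .
\end{equation}
We have $\Delta\psi=e^{i\theta}(r\chi''+3\chi')$. Hence, if
$V_1(r)=\frac1{2\pi}\int V(re^{i\theta})e^{i\theta}d\theta$ is locally Lipschitz,
\begin{equation}\label{green}
-\frac1{2\pi}\int V\Delta\psi=\int_0^\infty\chi'(r)\big(r^2V_1'(r)-rV_1(r)\big)\,dr .
\end{equation}
For $V=h(\theta)/r$ this equals $-\frac1\pi\int he^{i\theta}d\theta$.

\section{A theorem on regularised determinants}

\begin{theorem}\label{thm:had}
Let $(g_X)$ be a measurable family of unit vectors in a separable Hilbert space,
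with $\int|(u,g_X)|^2dm(X)=\|u\|^2$ for all $u$. For every Hilbert--Schmidt
operator $S$,
$$
\sum_j\ell(\lambda_j(S))\le\int\Big(\log\|(1-S)g_X\|+\re(Sg_X,g_X)\Big)\,dm(X).
$$
The integrand is at most the integrable function $\frac12\|Sg_X\|^2$.
\end{theorem}

\begin{proof}
Put $H=(1-S)^*(1-S)$ and $F(s)=\log s-s+1\le0$. The integrand equals
$\frac12F((Hg_X,g_X))+\frac12\|Sg_X\|^2$, which proves the last claim.

We may assume that $1-S$ is invertible, as otherwise the left side is $-\infty$.
The identity $|\det_2(1-S)|^2=\det_2(H)\exp\|S\|_2^2$ is immediate for trace class
$S$ and extends by continuity. So the left side equals
$\frac12\Tr F(H)+\frac12\|S\|_2^2$. Since $F$ is concave,
$(F(H)g_X,g_X)\le F((Hg_X,g_X))$. Now integrate, using
$\Tr Z=\int(Zg_X,g_X)\,dm$ for positive $Z$.
\end{proof}

The upper bound on the integrand justifies the changes in the order of
integration below.

\section{Applications to Laplacian modulated operators}

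In this section $T$ is Laplacian modulated, based in $K$, with symbol $p$ and
eigenvalues $\lambda_j$.

\begin{definition}
We call $T$ \emph{approximable} if, possibly after enlarging $K$, there are
pseudo-differential operators $P_k$ of order $-d$ based in $K$ with
$[p-p_{P_k}]\to0$.
\end{definition}

\subsection{Coherent states}

Fix $0<\delta\le1$ and $g\in C_c^\infty$ with $\|g\|_{L_2}=1$, supported in
$\{|y|<\delta\}$. For $X=(x,\xi)$ put $e_\xi(y)=e^{i\langle y,\xi\rangle}$ and
$g_X=e_\xi\,g(\cdot-x)$. By Plancherel's theorem, Theorem~\ref{thm:had} applies to
this family.

Choose a smooth $0\le\eta\le1$ that equals $1$ within distance $2\delta$ of $K$ and
vanishes beyond distance $3\delta$. As $M_\eta T=T$, the operator $S=TM_\eta$ has
the same non-zero eigenvalues as $T$. Put
$$
b(X)=(Sg_X,g_X),\qquad c(X)=\|Sg_X\|,\qquad \varepsilon(X)=\|(S-p(X))g_X\| .
$$
These functions vanish unless $x$ lies in the closed $4\delta$-neighbourhood
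$K_\delta$ of $K$.

\begin{lemma}\label{lem:coh}
\begin{enumerate}[(i)]
\item For each $\vartheta<1$, $E_c(t)\le E_p(\vartheta t)+O(t^{-2})$. Hence
$[c]\le[p]$ and $[\varepsilon]\le2[p]$.
\item $\int_{v\le t}(b-p)\,dm=O(t^{-1/(4d)})$.
\item If $T$ is approximable, then $[\varepsilon]\to0$ as $\delta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=(2\pi)^{-d}|\hat g|^2$, a rapidly decreasing probability density. Let
$\Pi_r$ be the Fourier projection onto $\{|\xi|>r\}$, so that
$\|T\Pi_r\|_2^2=E_p(r^d)$.

(i) Fix $s<1$. The operator $\int_{|\xi|>r}(\cdot,g_X)g_X\,dm$ is the Fourier
multiplier $1_{\{|\xi|>r\}}*k$, which is at most $\Pi_{sr}+O(r^{-\infty})$. So
$E_c(r^d)\le\|S\Pi_{sr}\|_2^2+O(r^{-\infty})$. Since $\hat\eta$ decreases rapidly,
$\|(1-\Pi_{s^2r})M_\eta\Pi_{sr}\|=O(r^{-\infty})$. Therefore
$\|S\Pi_{sr}\|_2\le\|T\Pi_{s^2r}\|_2+O(r^{-\infty})$. Take $s^{2d}=\vartheta$.

(ii) If the support of $g_X$ meets $K$ then $\eta g_X=g_X$. Hence
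$b(X)=(Tg_X,g_X)$ for all $X$, that is,
$$
b(x,\xi)=\int p(y,\xi')e^{i\langle y-x,\xi'-\xi\rangle}\hat g(\xi'-\xi)\,
\overline{g(y-x)}\,dm(y,\xi').
$$
Integrating in $x$ and then in $\xi$,
$$
\int_{|\xi|\le r}(b-p)\,dm=\int p\cdot\big(1_{\{|\xi|\le r\}}*\check k-1_{\{|\xi|\le r\}}\big)\,dm,
\qquad\check k(\xi)=k(-\xi).
$$
The bracket is bounded by $1$. Off the shell $||\xi|-r|\le r^{1/2}$ its $L_2$ norm
is $O(r^{-\infty})$. The shell has volume $O(r^{d-1/2})$, and on it $p$ has $L_2$
norm $O(r^{-d/2})$. The Cauchy--Schwarz inequality gives $O(r^{-1/4})$.

(iii) Let $P$ be pseudo-differential of order $-d$, based in $K$, with symbol $q$.
By Peetre's inequality,
$|q(y,\xi+\xi')-q(y,\xi)|\le C\langle\xi\rangle^{-d-1}\langle\xi'\rangle^{d+2}$.
Thus, for $f\in C_c^\infty$,
\begin{equation}\label{packet}
\|P(e_\xi f)-q(\cdot,\xi)e_\xi f\|\le C\langle\xi\rangle^{-d-1}
\int\langle\xi'\rangle^{d+2}|\hat f(\xi')|\,d\xi' .
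\end{equation}
Take $f=\eta\,g(\cdot-x)$ and use $|\nabla_yq|\le C\langle\xi\rangle^{-d}$. We get
$$
\|(PM_\eta-q(X))g_X\|\le C_P\,\delta\langle\xi\rangle^{-d}+C_{P,g,\eta}\langle\xi\rangle^{-d-1}.
$$
Applying (i) to $T-P$ gives $[\varepsilon]\le C_{P,K}\,\delta+2[p-q]$. Let
$\delta\to0$, and then let $P$ run through the $P_k$.
\end{proof}

\subsection{Eigenvalues of Laplacian modulated operators}

\begin{theorem}\label{thm:sub}
Let $\phi$ be the potential of a positive admissible measure $\kappa$. Then
$\limsup_{t\to\infty}\rho_T(\phi,t)<\infty$. If $T$ is approximable, the upper
limit is at most $0$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:had} to $zS$, $z=t/\zeta$, and integrate against
$d\kappa(\zeta)$. The left side becomes $\sum_j\phi(t\lambda_j)$. Fix $L\ge1$.

On $\{v\le Lt\}$ use $\|(1-zS)g_X\|\le|1-zp|+|z|\varepsilon$. For $\zeta\ne tp(X)$
the integrand is at most
$$
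\ell(zp)+\re z(b-p)+\log\Big(1+\frac{t\varepsilon}{|\zeta-tp|}\Big).
$$
By admissibility, its $\kappa$-integral is at most
$\phi(tp)+t\re a_\phi(b-p)+C(t\varepsilon)^{1/2}$. On $\{v>Lt\}$ the integrand is
at most $Ct^2c^2$, and $|\phi(tp)|\le Ct^2|p|^2$. So
$$
\rho_T(\phi,t)\le\re\Big(a_\phi\int_{v\le Lt}(b-p)\,dm\Big)
+\frac C{\sqrt t}\int_{v\le Lt}\varepsilon^{1/2}dm+Ct\big(E_c(Lt)+E_p(Lt)\big).
$$
By Lemmas~\ref{lem:basic}(i) and~\ref{lem:coh},
$$
\limsup_{t\to\infty}\rho_T(\phi,t)\le C\big(L^{1/2}[\varepsilon]^{1/2}+L^{-1}[p]^2\big),
$$
where $C$ depends only on $\kappa$ and $K$. This is finite. If $T$ is
approximable, let $\delta\to0$ and then $L\to\infty$.
\end{proof}

\begin{corollary}\label{cor:bounded}
We have $\lambda_j=O(1/j)$. The functions $\Rem_T$, $\Rem^*_T$ and
$\rho_T(\phi,\cdot)$, $\phi\in\mathcal F$, are bounded on $[1,\infty)$. In
particular \eqref{klps} holds.
\end{corollary}

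\begin{proof}
A radial potential satisfies $0\le\phi_0\le C\min\{|\lambda|^{1/2},|\lambda|^2\}$, so
$\int\phi_0(tp)\,dm=O(t)$. By Theorem~\ref{thm:sub},
$\sum_j\phi_0(t\lambda_j)=O(t)$. Thus $\lambda_j=O(1/j)$ and
$\rho_T(\phi_0,\cdot)$ is bounded.

Given $\phi\in\mathcal F$, choose a radial $\phi_0\in\mathcal F$ with
$|\Delta\phi|\le\Delta\phi_0$, and apply Theorem~\ref{thm:sub} to $\phi_0\pm\phi$.
This bounds $\rho_T(\phi,\cdot)$. Finally, by $\lambda_j=O(1/j)$ and
Lemma~\ref{lem:basic}, both remainders and the error in \eqref{klps} differ by
$O(1)$ from $\rho_T(\psi,t)$ for a cut-off $\psi$.
\end{proof}

\begin{corollary}\label{cor:point}
If $T$ is approximable, then
$$
\limsup_{t\to\infty}|\Rem^*_T(t)|\le\Big(e+\frac52\Big)\limsup_{t\to\infty}\frac{m\{|p|>1/t\}}t .
$$
\end{corollary}

\begin{proof}
Let $\kappa$ be $(1+\cos\theta)d\theta/\pi$ on $\{|\zeta|=1\}$ plus $d\theta/2\pi$ on
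$\{|\zeta|=1/e\}$. With $r=|\lambda|$, its potential is
$$
\phi(\lambda)=1_{r>1}\re(\lambda-1/\lambda)+2\log_+r+\log_+(er).
$$
Hence $0\le\phi(\lambda)-1_{r>1}\re\lambda\le U(r)$, where
$U(r)=1_{r>1}/r+2\log_+r+\log_+(er)$ is increasing. Therefore
$$
\re\Rem_T^*(t)\le\rho_T(\phi,t)+\frac1t\int_0^\infty m\{|p|>r/t\}\,dU(r).
$$
Now use Theorem~\ref{thm:sub}, Lemma~\ref{lem:basic}(ii), Fatou's lemma and
$\int dU/r=e+\frac52$. The same estimate holds for every $e^{i\theta}T$.
\end{proof}

\subsection{Traces of Laplacian modulated operators}

For $|\theta|\le\pi$ put $G(\theta)=(\pi-|\theta|)\sin|\theta|-\cos\theta$.

\begin{lemma}\label{lem:G}
For $0\le\beta\le\pi$ and $s\in\R$ we have $G(\beta)+s\cos\beta\le\frac\pi2\cosh s$.
\end{lemma}

\begin{proof}
The derivative of $G(\beta)+\pi^{-1}\cos^2\beta$ is
$(\pi-\beta-\frac2\pi\sin\beta)\cos\beta$, and the bracket is non-negative. So this
function has maximum $\pi/2$, at $\beta=\pi/2$. Now use
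$s\cos\beta\le\frac\pi4s^2+\pi^{-1}\cos^2\beta$ and $\cosh s\ge1+s^2/2$.
\end{proof}

\begin{theorem}[Trace theorem with sharp remainder]\label{thm:mod}
Let $A$ and $B$ be as in Theorem*~\ref{I}. For every $\alpha>0$,
\begin{equation}\label{eq:alpha}
\big|\M(\Rem_T)-\gamma_\omega(T)(1+\log\alpha)\big|\le\frac\pi4\Big(\alpha A+\frac B\alpha\Big).
\end{equation}
In particular \eqref{eq:I} holds.
\end{theorem}

\begin{proof}
Define $\beta(X)\in[0,\pi]$ by $\re b=c\cos\beta$, and put $q=ce^{i\beta}$. For real
$z$ we have $\|(1-zS)g_X\|=|1-zq|$. So Theorem~\ref{thm:had} reads
$\sum_j\ell(z\lambda_j)\le\int\ell(zq)\,dm$. Integrate against $z^{-2}dz$ over
$(0,N)$ to get
\begin{equation}\label{Phi}
\frac1N\sum_j\Phi(N\lambda_j)\le\frac1N\int\Phi(Nq)\,dm,
\end{equation}
where
$$
\Phi(w)=\int_0^1\ell(sw)\,\frac{ds}{s^2}=\re\big((w-1)\log(1-w)-w\big).
$$
For all $w\in\C$,
$$
\Phi(w)=O(|w|^2),\qquad
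\Phi(w)=(\re w)\log|w|+|w|\,G(\arg w)+O(1+|w|^{1/2}).
$$

On the left of \eqref{Phi} use the first estimate when $|\lambda_j|\le1/N$ and the
second otherwise. The errors add up to $O(1)$, because $\lambda_j=O(1/j)$. Since
$G(\theta)\ge-\cos\theta$, the left side is at least
$$
\re\sum_{|\lambda_j|>1/N}\lambda_j\big(\log(N|\lambda_j|)-1\big)+O(1)
=\re\Big(\int_1^N\Sigma_T(t)\,\frac{dt}t-\Sigma_T(N)\Big)+O(1).
$$

On the right use the first estimate on $\{v>N\}$ and the second on
$K_\delta\times\{v\le N\}$. The errors are $O(1)$ by Lemmas~\ref{lem:basic}(i)
and~\ref{lem:coh}(i). Lemma~\ref{lem:G}, with $e^s=cv/\alpha$, gives
$$
(\re b)\log(Nc)+c\,G(\beta)\le(\re b)\log\frac{\alpha N}v
+\frac\pi4\Big(\frac\alpha v+\frac{c^2v}\alpha\Big).
$$
Put $I(t)=\int_{v\le t}p\,dm$ and $A_\delta=m(K_\delta\times\{|\xi|\le1\})$. We
integrate the last display over $K_\delta\times\{v\le N\}$ and use
Lemma~\ref{lem:coh}(ii). The right side of \eqref{Phi} is then at most
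$$
\re\Big(\int_1^NI(t)\,\frac{dt}t+I(N)\log\alpha\Big)
+\frac\pi4\Big(\alpha A_\delta\log N+\frac1\alpha\int_1^NE_c(t)\,dt\Big)+O(1).
$$

Divide by $\log(1+N)$ and apply $\omega$. Both $I(N)$ and $\Sigma_T(N)=I(N)+O(1)$
yield $\gamma_\omega(T)$. Lemma~\ref{lem:coh}(i) gives $\M(tE_c(t))\le B$, and
$A_\delta\to A$ as $\delta\to0$. This bounds the real part of the expression in
\eqref{eq:alpha}. Replacing $T$ by $e^{i\theta}T$ bounds its modulus.

If $B>0$, take $\alpha=(B/A)^{1/2}$. If $B=0$, then
$2|p|\le\alpha/v+|p|^2v/\alpha$ gives $2|\gamma_\omega(T)|\le\alpha A$ for every
$\alpha$. So $\gamma_\omega(T)=0$, and we let $\alpha\to0$ in \eqref{eq:alpha}.
\end{proof}

\begin{theorem}[Second term of the trace theorem]\label{thm:psdo}
If $T$ is approximable, there is a Lipschitz function $h\ge0$ satisfying
\eqref{eq:II}. Moreover \eqref{eq:IIb} holds.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:bounded}, $\Lambda(\phi)=\M(\rho_T(\phi,\cdot))$ is a linear
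functional on $\mathcal F$. By Theorem~\ref{thm:sub} it is non-positive when
$\Delta\phi\ge0$. Hence $\Lambda(\phi)=-\frac1{2\pi}\int\Delta\phi\,d\mu$ for a
positive Radon measure $\mu$ on $\C^*$.

For $\phi^s(\lambda)=s^{-1}\phi(s\lambda)$ we have
$\rho_T(\phi^s,t)=\rho_T(\phi,st)$, so $\Lambda(\phi^s)=\Lambda(\phi)$. Thus $\mu/r$
is dilation invariant, and $d\mu=dr\,dH(\theta)$ for a positive measure $H$ on the
circle.

Take $\phi=f(r)u(\theta)$ with $f\in C_c^\infty(0,\infty)$ and $u$ smooth. We have
$$
\int_1^Nf(t|\lambda|)\,\frac{dt}{t^2}=|\lambda|\int_{|\lambda|}^{N|\lambda|}f(r)\,\frac{dr}{r^2}.
$$
This equals $|\lambda|1_{|\lambda|>1/N}\int fr^{-2}dr$ unless $|\lambda|$ is
comparable to $1/N$ or exceeds a fixed constant. The exceptional eigenvalues and
values of $p$ contribute $O(1)$. So
$\Lambda(\phi)=\int fr^{-2}dr\int u\,d(\sigma-\sigma_0)$. On the other hand,
integration by parts in $r$ gives
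$\int\Delta\phi\,d\mu=\int fr^{-2}dr\int(u''+u)\,dH$.

Therefore $H''+H=2\pi(\sigma_0-\sigma)$, and $H$ has a Lipschitz density $h\ge0$.
In other words, $\mu$ has density $h(\theta)/r$ with respect to area. For a cut-off
$\psi$, \eqref{cut} gives $\Lambda(\psi)=\M(\Rem_T^*)$. Now \eqref{green} completes
the proof of \eqref{eq:II}.

Integrating the equation gives $\int h\,d\theta=2\pi(\|\sigma_0\|-\|\sigma\|)$, which
is the second bound in \eqref{eq:IIb}. For the first, let
$u(\theta)=\theta\sin\theta+\cos\theta$ for $|\theta|\le\pi/2$, and $u=\pi/2$
elsewhere. Then $u'$ is Lipschitz, $1\le u\le\pi/2$ and $u''+u\ge2\cos\theta$. Hence
$$
\frac1\pi\int h\cos\theta\,d\theta\le\frac1{2\pi}\int h\,(u''+u)\,d\theta
=\int u\,d(\sigma_0-\sigma)\le\frac\pi2\|\sigma_0\|-\|\sigma\| .
$$
Translates of $u$ deal with the other directions.
\end{proof}

\section{Classical principal symbols}

Let $P$, $p_{-d}$, $\nu_0$, $W$ and $\mathcal V$ be as in the introduction, and let
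$p$ be the symbol of $P$. Substitute $\xi=t^{1/d}\xi'$ and use dominated
convergence. This shows that the measure $\sigma_0$ of $P$ is independent of
$\omega$, that $d\nu_0=r^{-2}dr\,d\sigma_0(\theta)$ and $\|\sigma_0\|=W$, and that
\begin{equation}\label{entropy}
\Rem_P(t)-\Rem_P^*(t)\longrightarrow\mathcal E:=\frac1{d(2\pi)^d}
\int_{\R^d}\int_{\mathbb S^{d-1}}p_{-d}\log|p_{-d}|\,ds\,dx .
\end{equation}
Every $T$ with principal symbol $p_{-d}$ is approximable. The same substitution
and Lemma~\ref{lem:stable} give
\begin{equation}\label{weyl}
\frac1t\int\phi(tp_T)\,dm\longrightarrow\int\phi\,d\nu_0,\qquad\phi\in\mathcal F,\ a_\phi=0 .
\end{equation}

\subsection{Extremal operators}

\begin{example}[The Volterra operator]\label{ex:volterra}
Let $d=1$, let $f\in C_c^\infty(\R)$ be real, and put
$Pu(x)=f(x)\int_{-\infty}^xf(y)u(y)\,dy$. This operator has no non-zero
eigenvalues. Its symbol is $p(x,\xi)=f(x)\int_0^\infty e^{-is\xi}f(x-s)\,ds$.
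Integration by parts shows that $P$ is classical, with $p_{-1}=f^2/(i\xi)$. So
$W=\pi^{-1}\int f^2$ and $\mathcal E=0$. Moreover, uniformly in $x$,
$$
\frac1{2\pi}\int_{-t}^tp(x,\xi)\,d\xi
=f(x)\int_0^\infty\frac{\sin ts}{\pi s}f(x-s)\,ds\longrightarrow\frac{f(x)^2}2 .
$$
Hence $\Rem_P^*(t)\to-\frac\pi2W$, and equality holds in \eqref{eq:IIb}.

Now let $f=1$ on $K=[0,1]$, and put $T=M_{1_K}P$. Then $A=B=1/\pi$,
$\gamma_\omega(T)=0$ and $\Rem_T(t)\to-1/2$. So equality holds in \eqref{eq:I}.
\end{example}

\begin{example}[Higher dimensions]\label{ex:rot}
Let $d\ge2$, and let $\theta$ be the polar angle in the $(x_1,x_2)$-plane. Take a
real $0\ne f\in C_c^\infty(\R^d)$, independent of $\theta$ and supported away from
$\{x_1=x_2=0\}$. For $|s|<1$ put
$$
a_s=\frac{se^{i\theta}}{1-se^{i\theta}},\qquad P_s=M_{a_sf}(1-\Delta)^{-d/2}M_f .
$$
Conjugation by a rotation multiplies $s$ by a unimodular constant. So $\Tr P_s^k$,
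$k\ge2$, and $\int_{v\le t}p_{P_s}dm$ are rotation invariant holomorphic functions
of $s$. They vanish at $s=0$, hence identically. Thus $\det_2(1-zP_s)\equiv1$ and
$\Rem_{P_s}\equiv0$. By \eqref{entropy}, $\Rem^*_{P_s}(t)\to-\mathcal E$.

Write $\langle\cdot\rangle$ for the mean in $\theta$, and note $\langle a_s\rangle=0$.
As $s\uparrow1$,
$$
\frac{\mathcal E}W=\frac{\langle a_s\log|a_s|\rangle}{\langle|a_s|\rangle}
=\frac{\frac12\log\frac1{1-s^2}}{\frac1\pi\log\frac1{1-s}+O(1)}\longrightarrow\frac\pi2 .
$$
\end{example}

\subsection{Limits of the remainder}

\begin{theorem}\label{thm:limits}
Let $T$ have principal symbol $p_{-d}$. Every sequence $t_k\to\infty$ has a
subsequence along which, for some $V\in\mathcal V$,
\begin{equation}\label{limit}
\rho_T(\phi,t_k)\longrightarrow-\frac1{2\pi}\int V\Delta\phi,\qquad\phi\in\mathcal F .
\end{equation}
\end{theorem}

\begin{proof}
Suppose $|\Delta\phi|\le\Delta\phi_0$ with $\phi_0\in\mathcal F$ radial.
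Theorem~\ref{thm:sub} for $\phi_0\pm\phi$, together with \eqref{weyl} and
$\phi_0\ge0$, gives $\limsup|\rho_T(\phi,t)|\le\int\phi_0\,d\nu_0$. So if $\Delta\phi$
is supported in a fixed compact set, this upper limit is at most
$C\sup|\Delta\phi|$.

A diagonal argument now gives a subsequence along which $\rho_T(\phi,t_k)$
converges for every $\phi\in\mathcal F$. By Theorem~\ref{thm:sub} the limit has the
form \eqref{limit}, with $V$ a positive measure. If $\phi\ge0$ and $a_\phi=0$, then
\eqref{weyl} gives
$$
\frac1{2\pi}\int V\Delta\phi\le\int\phi\,d\nu_0 .
$$
Taking $\phi\in C_c^\infty(\C^*)$ shows that $\Delta V\le2\pi\nu_0$, so $V$ is a
locally integrable function. Taking $\phi$ radial gives the bound on circular
means, because $\int\log_+(|\lambda|/r)\,d\nu_0(\lambda)=W/r$.
\end{proof}

\begin{corollary}[Two-term formula]\label{cor:zero}
Let $T$ have principal symbol $p_{-d}$. Suppose that $j|\lambda_j(T)|\to W$, or that
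the non-zero values of $p_{-d}$ have constant argument. Then $\rho_T(\phi,t)\to0$
for all $\phi\in\mathcal F$, and $\Rem^*_T(t)\to0$. If also $T=P$ and $W>0$, then
$$
\sum_{j=1}^n\lambda_j(P)=\int_{|\xi|^d\le n/W}p\,dm+\mathcal E+o(1).
$$
\end{corollary}

\begin{proof}
We show that every limit $V$ in Theorem~\ref{thm:limits} vanishes. In the first
case $t^{-1}\sum_j\phi(t\lambda_j)\to\int\phi\,d\nu_0$ for radial $\phi$. Hence the
circular means of $V\ge0$ vanish, and $V=0$.

In the second case assume $p_{-d}\ge0$. Then $V$ is non-negative and superharmonic
on $\C\setminus[0,\infty)$. If $V\ne0$, apply the minimum principle on
$\{|\lambda|>1,\ |\arg(-\lambda)|<3\pi/4\}$. It gives $V\ge c\re(-\lambda)^{-2/3}$
there for some $c>0$, which contradicts the bound $W/r$ on circular means.

Thus $\rho_T(\phi,t)\to0$. In particular $t^{-1}\sum_j\delta_{t\lambda_j}\to\nu_0$
vaguely on $\C^*$, and so $j|\lambda_j|\to W$ in both cases. Since $\nu_0$ does not
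charge the unit circle, approximating $\lambda1_{|\lambda|>1}$ by cut-offs gives
$\Rem_T^*(t)\to0$. The last formula follows from \eqref{entropy} and
$\sum_{j\le n}\lambda_j=\Sigma_P(n/W)+o(1)$.
\end{proof}

\subsection{The converse}

\begin{theorem}\label{thm:conv}
For every $V\in\mathcal V$ there are an operator $T$ with principal symbol $p_{-d}$
and a sequence $t_k\to\infty$ such that \eqref{limit} holds.
\end{theorem}

The first of two lemmas replaces $P$ by a normal operator.

\begin{lemma}\label{lem:model}
There are an orthonormal sequence $(e_j)$ supported in a fixed compact set, and
numbers $\mu_j=O(1/j)$ vanishing for even $j$, such that:
\begin{enumerate}[(i)]
\item if $R$ acts on the closed span of the $e_j$, vanishes on its orthogonal
complement, and $\sum_{j>n}\|Re_j\|^2=o(1/n)$, then $[p_R]=0$;
\item $D=\sum_j\mu_j(\cdot,e_j)e_j$ has principal symbol $p_{-d}$;
\item $t^{-1}\sum_j\delta_{t\mu_j}\to\nu_0$ vaguely on $\C^*$.
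\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying $P$ on the right by a smooth function equal to $1$ near its base does
not change the principal symbol. After doing so and dilating, we may assume that
the kernel of $P$ is supported in $Q\times Q$, where $Q=[-1,1]^d$.

Choose a real $\eta\in C_c^\infty$ with $\eta=1$ on $Q$ and
$\sum_{k\in\mathbb Z^d}\eta(\cdot+2\pi k)^2=1$. The functions
$u_k(y)=(2\pi)^{-d/2}\eta(y)e^{i\langle y,k\rangle}$, $k\in\mathbb Z^d$, are
orthonormal, and their closed span contains $L_2(Q)$. A similar system is used in
\cite[Lemma 6.25]{KLPS}.

Partition $\mathbb Z^d$ into discrete cubes $I$, with side $l_I$ and a marked point
$k_I$, so that $l_I\to\infty$ and $l_I=O(\log(2+|k_I|))$. For
$x\in(2\pi/l_I)\mathbb Z^d\cap[-\pi,\pi)^d$ put
$$
e_{I,x}=l_I^{-d/2}\sum_{k\in I}e^{-i\langle x,k\rangle}u_k,\qquad\mu_{I,x}=p(x,k_I).
$$
These vectors are orthonormal and have the same span as the $u_k$. List them as
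$e_1,e_3,e_5,\dots$ by increasing $|k_I|$, so that the index is comparable to
$\langle k_I\rangle^d$. Let $e_{2j}$ be the translate of $e_{2j-1}$ by a fixed large
vector.

(i) Since $\hat\eta$ decreases rapidly, there is a constant $C$ with
$\sum_{j\le n}\|\Pi_{Cn^{1/d}}e_j\|^2=O(n^{-2})$. Hence
$\|R\Pi_{Cn^{1/d}}\|_2^2\le2\sum_{j>n}\|Re_j\|^2+O(n^{-2})$.

(ii) By \eqref{packet},
$\|Pe_{I,x}-p(\cdot,k_I)e_{I,x}\|\le Cl_I^{2d+2}\langle k_I\rangle^{-d-1}$. Also
$|e_{I,x}|^2$ is $\eta^2$ times the Fej\'er kernel of order $l_I$ centred at $x$.
Where $\eta\ne0$, the function $p(\cdot,k_I)$ agrees with its periodisation.
Therefore $\|(p(\cdot,k_I)-\mu_{I,x})e_{I,x}\|=o(\langle k_I\rangle^{-d})$. So
$\|(P-D)e_j\|=o(1/j)$, and (i) applies to $P-D$.

(iii) Each point $(x,k_I)$ marks a phase space cell of $m$-measure $1$. After the
substitution $\xi=t^{1/d}\xi'$, the sum $t^{-1}\sum_j\phi(t\mu_j)$ is, up to $o(1)$,
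a Riemann sum for $\int\phi(p_{-d})\,dm$, for every $\phi\in C_c(\C^*)$.
\end{proof}

The second lemma moves eigenvalues. It uses Poletsky's theorem, \cite{Pol}, see
also \cite{BuS}: if $\psi$ is bounded and continuous on a disc $\Omega$, then
$$
\hat\psi(\lambda)=\inf\frac1{2\pi}\int_{-\pi}^\pi\psi(f(e^{i\theta}))\,d\theta
$$
is subharmonic on $\Omega$. The infimum is over holomorphic maps $f$ of the closed
unit disc into $\Omega$ with $f(0)=\lambda$. By Taylor approximation, polynomials
suffice.

\begin{lemma}\label{lem:move}
Let $\alpha,\beta$ be finite positive measures with compact support in a disc
$\Omega=\{|\lambda|<r_0\}$. Suppose $\int u\,d\beta\le\int u\,d\alpha$ for all
bounded subharmonic $u$ on $\Omega$. Then there are matrices $N_t$, $Q_t$,
$t\in\mathbb N$, of equal size and equal trace and of norm at most $r_0$, such that
$N_t$ is normal, $\|N_t-Q_t\|_1=o(t)$, and weakly
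$$
\frac1t\sum_i\delta_{\lambda_i(N_t)}\to\alpha,\qquad
\frac1t\sum_i\delta_{\lambda_i(Q_t)}\to\beta .
$$
\end{lemma}

\begin{proof}
Consider the convex cone generated by the pairs $(f_*(d\theta/2\pi),\delta_{f(0)})$,
where $f$ is a polynomial mapping the closed unit disc into $\Omega$. We claim
that $(\alpha,\beta)$ lies in its weak closure. If not, the Hahn--Banach theorem
gives $\psi_1,\psi_2\in C(\overline\Omega)$ with $\psi_2\le\hat\psi_1$ on $\Omega$ and
$\int\psi_2\,d\beta>\int\psi_1\,d\alpha$. This is impossible, because
$\hat\psi_1\le\psi_1$ is bounded and subharmonic.

For one polynomial $f$, let $C_n$ and $J_n$ be the cyclic and the nilpotent shift
on $\C^n$, where $n>\deg f$. The matrix $f(C_n)$ is normal, and its eigenvalues
are the values of $f$ at the $n$th roots of unity. All eigenvalues of $f(J_n)$
equal $f(0)$. Both matrices have trace $nf(0)$ and, by von Neumann's inequality,
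norm at most $r_0$. Their difference has rank at most $\deg f$.

Direct sums of such blocks, of sizes proportional to $t$, prove the lemma for
pairs in the cone. A diagonal argument proves it for the closure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
\emph{Step 1: localising $V$.} The measure $\nu=\nu_0-\Delta V/2\pi$ is positive.
The set $\mathcal V$ is invariant under $V\mapsto sV(s\,\cdot)$. On each fixed
annulus the $L_1$ norm of an element of $\mathcal V$ is at most $CW$. Testing
against a bump function, so is the total variation of its Laplacian. By the Riesz
decomposition, so is the $L_1$ norm of its gradient. Rescaling, we obtain
$$
\int_{s<|\lambda|<2s}V\le Cs,\qquad\int_{s<|\lambda|<2s}|\nabla V|\le C,\qquad s>0 .
$$

Let $\chi_k(\lambda)=\chi_0(k^{-1}\log|\lambda|)$, where $\chi_0\in C_c^\infty(\R)$,
$0\le\chi_0\le1$ and $\chi_0=1$ near $0$. Then
$\Delta(\chi_kV)=\chi_k\Delta V+2\pi w_k$, where $w_k$ is an integrable function with
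\begin{equation}\label{excess}
\int_{|\lambda|>s}|w_k|\le\frac C{ks},\qquad s>0 .
\end{equation}
Put $\alpha_k=\chi_k\nu_0+(w_k)_+$ and $\beta_k=\chi_k\nu+(w_k)_-$. Then
$2\pi(\alpha_k-\beta_k)=\Delta(\chi_kV)$ with $\chi_kV\ge0$. So
$\int u\,d\beta_k\le\int u\,d\alpha_k$ for smooth subharmonic $u$ on a large disc,
and by mollification for bounded subharmonic $u$. Lemma~\ref{lem:move} provides
matrices $N_t$, $Q_t$ for this pair.

\emph{Step 2: inserting the normal matrices.} We choose $t=t_k$ inductively and
very large. In this step $k$ is fixed and $o(\cdot)$ refers to $t\to\infty$.

Divide an annulus containing the support of $\chi_k$ into small cells whose
boundaries are null for $\nu_0+\alpha_k$, and refine the cells slowly as $t$ grows.
By Lemma~\ref{lem:model}(iii), in each cell $E$ we can pair
$t(\chi_k\nu_0)(E)+o(t)$ eigenvalues of $N_t$ with distinct numbers $t\mu_j$ in $E$.
The paired indices are odd, satisfy $j\le C_kt$, and for large $t$ were not used
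at an earlier stage. Replace each paired $\mu_j$ by its partner divided by $t$.
The change is $o(1/t)$, hence at most $1/(kj)$ for large $t$.

Let $\gamma_1,\gamma_2,\dots$ be the unpaired eigenvalues of $N_t$, in order of
decreasing modulus. Their counting measure divided by $t$ tends weakly to the
absolutely continuous measure $(w_k)_+$. So the distribution functions of their
moduli converge uniformly. The $\gamma_i$ are bounded, and hence \eqref{excess}
gives $|\gamma_i|/t\le C/(ki)$ for large $t$, with $C$ independent of $k$.

Let $i_0$ be the number of even indices already used, and replace
$\mu_{2(i_0+i)}=0$ by $\gamma_i/t$. For large $t$ we also have
$|\gamma_i|/t\le1/(k(i_0+1))$. So this change is at most $C/(kj)$ at the index $j$,
and again $j\le C_kt$.

All stages together produce a diagonal operator $D'$ with entries $\mu_j+o(1/j)$.
It contains the matrices $N_{t_k}/t_k$, up to unitary equivalence, as disjoint
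diagonal blocks. By Lemma~\ref{lem:model}, $D'$ has principal symbol $p_{-d}$ and
$j|\lambda_j(D')|\to W$. Corollary~\ref{cor:zero} gives $\rho_{D'}(\phi,t)\to0$.

\emph{Step 3: moving the eigenvalues.} Let $T=D'+R$ be obtained by replacing each
block $N_{t_k}/t_k$ by $Q_{t_k}/t_k$. The $k$th block $R_k$ of $R$ has trace zero.
As $t_k\to\infty$ with $k$ fixed, $\|R_k\|_1=o(1)$ and $\|R_k\|_2^2=o(1/t_k)$. We may
therefore require
$$
\|R_k\|_1\le2^{-k},\qquad C_kt_k\|R_k\|_2^2\le2^{-k}.
$$
Then $R$ is trace class, $\Tr R=0$, and
$n\sum_{j>n}\|Re_j\|^2\le\sum_{k:\,C_kt_k>n}2^{-k}\to0$. By
Lemma~\ref{lem:model}(i), $T$ has principal symbol $p_{-d}$. By
Lemma~\ref{lem:coh}(ii) applied to $R$, $\int_{v\le t}p_R\,dm\to\Tr R=0$.
Lemma~\ref{lem:stable} and Step 2 now give
$$
\rho_T(\phi,t_k)=\frac1{t_k}\sum_{l\ge1}\sum_i
\Big(\phi\Big(\frac{t_k}{t_l}\lambda_i(Q_{t_l})\Big)
-\phi\Big(\frac{t_k}{t_l}\lambda_i(N_{t_l})\Big)\Big)+o(1).
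$$

For $l<k$ the linear part of $\phi$ cancels, because the traces agree. By H\"older
continuity these terms contribute at most $C_\phi C_k't_k^{-1/2}$, where $C_k'$
depends only on the earlier stages. For $l>k$ the bound
$|\phi(\lambda)|\le C_\phi|\lambda|^2$ gives at most $C_\phi t_k\sum_{l>k}C_l''/t_l$,
with $C_l''$ independent of $t_l$. Both quantities tend to zero if the $t_k$ grow
fast enough.

Weak convergence on a compact set is uniform over $1$-Lipschitz functions
vanishing at $0$. So we may also require the term $l=k$ to lie within
$\|\nabla\phi\|_\infty/k$ of
$$
\int\phi\,d(\beta_k-\alpha_k)=-\frac1{2\pi}\int\chi_kV\Delta\phi .
$$
For large $k$ we have $\chi_k=1$ on the support of $\Delta\phi$. This proves
\eqref{limit}.
\end{proof}

\begin{corollary}\label{cor:nonzero}
If the non-zero values of $p_{-d}$ do not have constant argument, then
$\Rem^*_T(t)\not\to0$ for some $T$ with principal symbol $p_{-d}$.
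\end{corollary}

\begin{proof}
After a rotation, the restriction $\sigma_1$ of $\sigma_0$ to $[0,\pi]$ has at least
two points in its support. The functions
$$
h_+(\theta)=2\pi\int_{s<\theta}\sin(\theta-s)\,d\sigma_1(s),\qquad
h_-(\theta)=2\pi\int_{s>\theta}\sin(s-\theta)\,d\sigma_1(s)
$$
solve $h''+h=2\pi\sigma_1$ on $\R$ and are non-negative on $[0,\pi]$. Let
$h=\min\{h_+,h_-\}$ on $[0,\pi]$, and $h=0$ on the rest of the circle. Then $h$ is
continuous and not identically zero.

We have $h''+h\le2\pi\sigma_0$. On $(0,\pi)$ this holds because $h$ is a minimum of
solutions. At the endpoints it follows from $h\le h_\pm$ and $h_+(0)=h_-(\pi)=0$.
So $V=h(\theta)/r$ lies in $\mathcal V$, and $\int h\sin\theta\,d\theta>0$. Apply
Theorem~\ref{thm:conv}, \eqref{cut} and \eqref{green}.
\end{proof}

Our last example shows that the mean cannot be dropped from
Theorem~\ref{thm:psdo}.

\begin{example}[The unaveraged constant exceeds $\pi/2$]\label{ex:pointwise}
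Using three disjoint bump functions in $x$, choose $p_{-d}$ with
$\sigma_0=\frac12(\delta_{\pi/2}+\delta_{-\pi/2})+\epsilon\delta_0$, so that
$W=1+\epsilon$. Put $L=e^2$ and
$\Gamma_s(\lambda)=\log|(\lambda+s)/(\lambda-s)|$. Let $V=0$ for $\re\lambda\le0$, and
for $\re\lambda>0$ let
$$
V=\big(\pi-\epsilon(L^2-2\log L)\big)\re\frac1\lambda
+\epsilon\frac{L^2}2\Gamma_1-\epsilon\int_1^L\Gamma_s\,\frac{ds}{s^2}.
$$
The last integral is at most $C\re(1/\lambda)$, so $V\ge0$ for small $\epsilon$.

In the open half-plane $\Delta\Gamma_s=-2\pi\delta_s$, so $\Delta V\le2\pi\nu_0$ there.
On the imaginary axis we need $y^2\partial_xV(0^+,y)\le\pi$. Put
$u=(1+y^2)^{-1}+L^{-2}$. Then
\begin{align*}
y^2\partial_xV(0^+,y)
&=\pi+\epsilon\Big(2\log L-\frac{L^2}{1+y^2}+\log\frac{1+y^2/L^2}{1+y^2}\Big)\\
&\le\pi+\epsilon\big(1-L^2u+\log(L^2u)\big)\le\pi .
\end{align*}
Finally, $W/r$ minus the circular mean of $V$ is convex in $\log r$ and tends to
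zero at infinity, so it is non-negative. Thus $V\in\mathcal V$.

Restricted to the right half-plane, $\re(1/\lambda)$ contributes $1/(4r)$ to $V_1(r)$,
and $\Gamma_s$ contributes $\frac12\min\{s/r,r/s\}$. For $1<r<L$ this gives
$$
r^2V_1'(r)-rV_1(r)=-\frac\pi2-\epsilon\log\frac Lr .
$$
Take cut-offs with $\chi'$ supported just to the right of $1$. By
Theorem~\ref{thm:conv}, \eqref{cut} and \eqref{green}, some $T$ with principal
symbol $p_{-d}$ satisfies
$$
\limsup_{t\to\infty}|\Rem_T^*(t)|\ge\frac\pi2+2\epsilon>\frac\pi2W .
$$
\end{example}

\end{document}
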